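# Short proofs of the theorems of Abuhlail, Jarrar and Kabbaj on fqp-rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abuhlail, Jarrar and Kabbaj proved that the commutative rings whose finitely generated ideals are quasi-projective lie strictly between arithmetical rings and Gaussian rings. We give a one-page proof that uses only localization and Nakayama's lemma. We also give short, self-contained proofs of their other main results. These include Osofsky's theorem that a chain ring with zero-divisors has infinite weak global dimension, which they quote.

## 1. Introduction

Rings are commutative with identity, and local rings need not be Noetherian. A module $M$ is *quasi-projective* if every homomorphism $M\to M/N$ lifts to an endomorphism of $M$. A ring $R$ is

- an *fqp-ring* if every finitely generated ideal is quasi-projective;
- *arithmetical* if every finitely generated ideal is locally principal;
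- *Gaussian* if $c(fg)=c(f)c(g)$ for all $f,g\in R[X]$, where $c(f)$ is the ideal generated by the coefficients of $f$;
- a *chain ring* if, of any two elements, one divides the other.

The main theorem is the following.

**Theorem A** ([1, Theorem 3.2]). *Every arithmetical ring is an fqp-ring, and every fqp-ring is Gaussian. Neither implication is reversible.*

Its homological companion is the second main result of [1].

**Theorem B** ([1, Theorem 3.11]). *The weak global dimension of an fqp-ring is $0$, $1$ or $\infty$.*

We prove these in Sections 2 and 3. Section 4 derives the two remaining results announced as main results in [1].

### Previous proofs

The proof of Theorem A in [1] uses five outside results:

- the equivalence, for finitely generated modules, of quasi-projectivity and projectivity modulo the annihilator;
- Wisbauer's local–global criterion for quasi-projectivity;
- a decomposition lemma of Tuganbaev;
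- the Fuller–Hill criterion for direct sums;
- the Tsang–Lucas characterization of local Gaussian rings.

It also needs a three-part lemma on incomparable elements [1, Lemma 3.8]. Later, Tuganbaev [8] sharpened the first implication: a ring is arithmetical exactly when it is an fqp-ring and the endomorphisms of its finitely generated ideals extend to the ring. Couchot [4] classified local fqp-rings, starting from the lemmas of [1].

The proof of Theorem B in [1] quotes theorems of Singh–Mohammad, Glaz, Bazzoni–Glaz [3, Theorem 6.4] and Osofsky [7]. Osofsky's proof carries a detailed structural condition through successive syzygies; the survey [2, §2] gives a full account.

Donadze and Thomas [5] extended Theorem B to all Gaussian rings by a much longer argument. They also observed that the original proof of [3, Theorem 6.4] is incomplete when the nilradical has square zero, and they supplied that case. Building on their lemmas, Zhang [10] recently proved that Gaussian rings have finitistic weak dimension at most two.

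### What is new

The theorems are those of [1], at full strength. The contribution is the proofs, which use none of the results above. They rest on two simplifications that, to my knowledge, are new.

1. For Theorem A, we apply the trivial relation $b\cdot a-a\cdot b=0$ inside the single ideal $c(f)+c(g)$. By one application of Nakayama's lemma, this ideal is locally principal or of square zero. The content formula follows directly, with no structure theory of Gaussian rings or of quasi-projective modules.
2. For Theorem B, a short descending induction on the statement "the maximal ideal annihilates $\operatorname{Tor}_i$" replaces Osofsky's analysis of syzygies.

Known ingredients are reproved and credited where they occur. We will use the following immediate consequence of the definition.

**(F)** *A module that is free over some quotient $R/J$ is quasi-projective over $R$.*

Indeed, all the modules and maps in the lifting problem are then defined over $R/J$. In particular, a local ring whose maximal ideal has square zero is an fqp-ring, because its proper ideals are vector spaces over the residue field.

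## 2. Proof of Theorem A

**Lemma 1.** *Let $I$ be a finitely generated quasi-projective ideal of $R$, let $\mathfrak m$ be a maximal ideal, and let $a_1,\dots,a_n$ be a minimal generating set of $L=I_{\mathfrak m}$.*

(a) *If $\sum t_ja_j=0$ with $t_j\in R_{\mathfrak m}$, then every $t_j$ annihilates $L$.*

(b) *Either $L$ is principal or $L^2=0$.*

*Proof.* (a) Put $T=(t_1,\dots,t_n)$, and fix an index $i$ and an element $z\in L$. The classes of the $a_j$ form a basis of the vector space $L/\mathfrak mL=I/\mathfrak mI$. By quasi-projectivity, every endomorphism of this space lifts to $I$, and hence to $L$. So there is an endomorphism $\varphi$ of $L$ with
$$\varphi(a_i)\equiv z,\qquad \varphi(a_j)\equiv 0\ \ (j\ne i)\pmod{\mathfrak mL}.$$
Applying $\varphi$ to the relation gives $t_iz\in\mathfrak mTL$. As $i$ and $z$ were arbitrary, $TL=\mathfrak mTL$. By Nakayama's lemma, $TL=0$.

(b) If $n\ge2$, apply (a) to the relations $a_j\cdot a_i-a_i\cdot a_j=0$ with $i\neq j$. Every $a_i$ then annihilates $L$. ∎

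Part (a) says that $L$ is free modulo its annihilator. This is known, and is obtained in [1, Theorem 2.3] from general module theory.

### An fqp-ring is Gaussian

We first recall Gauss's lemma, in the form used by Tsang [9].

**(G)** *Over a local ring with residue field $k$, if $f$ has a unit coefficient, then $c(fg)=c(g)$.*

Otherwise, Nakayama's lemma gives a nonzero linear map $\lambda\colon c(g)\to k$ vanishing on $c(fg)$. Applying it to coefficients gives $0=\lambda(fg)=\bar f\,\lambda(g)$ in the domain $k[X]$. This is impossible, since both factors are nonzero.

Now let $R$ be an fqp-ring, let $f,g\in R[X]$, and put $I=c(f)+c(g)$. It suffices to prove $c(fg)=c(f)c(g)$ over $R_{\mathfrak m}$ for each maximal ideal $\mathfrak m$.

If $I_{\mathfrak m}^2=0$, both sides vanish. Otherwise $I_{\mathfrak m}$ is principal by Lemma 1. Since $R_{\mathfrak m}$ is local, $I_{\mathfrak m}$ is then generated by one of its given generators, say a coefficient $a$ of $f$. Write $f=af_0$, where $f_0$ has a coefficient equal to $1$. By (G),
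$$c(fg)=a\,c(f_0g)=a\,c(g)=c(f)c(g).$$

### An arithmetical ring is an fqp-ring

Let $I$ be a finitely generated, locally principal ideal. Let $\pi\colon I\to I/J$ be the projection and $h\colon I\to I/J$ any homomorphism. We show that $h$ lifts to multiplication by a scalar (compare [8]). Consider the ideal
$$\mathfrak a=\{s\in R: sh\in R\pi\}.$$

Let $\mathfrak m$ be a maximal ideal. Evaluating on a generator of $I_{\mathfrak m}$ shows that $h_{\mathfrak m}=(r/s)\pi_{\mathfrak m}$ for some $r\in R$ and $s\notin\mathfrak m$. The image of $sh-r\pi$ is finitely generated and vanishes at $\mathfrak m$, so some $u\notin\mathfrak m$ annihilates it. Then $us\in\mathfrak a\setminus\mathfrak m$.

Hence $\mathfrak a=R$. So $h=r'\pi$ for some $r'\in R$, and multiplication by $r'$ lifts $h$.

### Neither implication is reversible

We use the examples of [1]. Let $k$ be a field.

The maximal ideal of $k[x,y]/(x,y)^2$ has square zero and is not principal. So this ring is an fqp-ring by (F), and it is not arithmetical.

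The maximal ideal $\mathfrak m$ of $k[x,y]/(x^2,xy,y^3)$ is not principal, and $\mathfrak m^2=(y^2)\neq0$. By Lemma 1, this ring is not an fqp-ring. To see that it is Gaussian, we may assume by (G) that $f,g\in\mathfrak m[X]$. Modulo the ideal $(x,y^2)$, which annihilates $\mathfrak m$, we have $f\equiv yf_0$ and $g\equiv yg_0$ with $f_0,g_0\in k[X]$. Thus $c(fg)$ and $c(f)c(g)$ both equal $(y^2)$ if $f_0$ and $g_0$ are nonzero, and both vanish otherwise.

This completes the proof of Theorem A. ∎

## 3. Proof of Theorem B

Let $A=R_{\mathfrak m}$, where $R$ is an fqp-ring and $\mathfrak m$ is maximal. Every finitely generated ideal of $A$ is the localization of a finitely generated ideal of $R$, so Lemma 1 applies to it.

Call $a,b\in A$ *incomparable* if neither divides the other. They then generate $(a,b)$ minimally, and Lemma 1(a) gives
$$Aa\cap Ab=0,\qquad \operatorname{Ann}(a)=\operatorname{Ann}(b).\tag{1}$$
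It follows that, for all $u,v\in A$,
$$u\nmid v\ \Longrightarrow\ \operatorname{Ann}(v)\subseteq\operatorname{Ann}(u),\tag{2}$$
because either $v$ divides $u$ or the two are incomparable.

The next statement combines a theorem of Singh and Mohammad (see [1, Lemma 3.12]) with [1, Lemma 4.5]. We deduce it from (1) and (2).

**Lemma 2.** *Let $Z$ be the set of zero-divisors of $A$, including $0$. Then $Z$ is a prime ideal, and either $A$ is a chain ring or $Z^2=0$.*

*Proof.* The complement of $Z$ is multiplicatively closed, so $Z$ is prime once it is an ideal. In a chain ring, $Z=\bigcup_{w\ne0}\operatorname{Ann}(w)$ is the union of a chain of ideals, and we are done.

Otherwise, choose incomparable $a,b$. By (1), a nonzero $w$ is not divisible by both $a$ and $b$. So (2) gives $\operatorname{Ann}(w)\subseteq\operatorname{Ann}(a)=\operatorname{Ann}(b)$. Therefore
$$Z=\operatorname{Ann}(a)=\operatorname{Ann}(b),$$
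and this holds for every incomparable pair.

Let $x\in Z$. If $a=xa'$ and $b=xb'$, then $a',b'$ are incomparable. This gives $x\in\operatorname{Ann}(a')$ and $a=0$, which is absurd. So $x\nmid a$ or $x\nmid b$, and (2) yields $Z\subseteq\operatorname{Ann}(x)$. ∎

The chain ring case of the next proposition is Osofsky's theorem [7].

**Proposition 3.** *Let $(B,\mathfrak n,k)$ be a local ring whose maximal ideal is nonzero and consists of zero-divisors. If $\mathfrak n^2=0$ or $B$ is a chain ring, then $B$ has infinite weak global dimension.*

*Proof.* We use the standard formula $\operatorname{Tor}_1(B/J,B/J)\cong J/J^2$.

**Case 1: $\mathfrak n\ne\mathfrak n^2$.** For $d=1$ or $d=2$, the module $k$ has a $d$-th syzygy $V$ that is a nonzero $k$-vector space. If $\mathfrak n^2=0$, take $V=\mathfrak n$. If $B$ is a chain ring, any $p\in\mathfrak n\setminus\mathfrak n^2$ generates $\mathfrak n$, and we take $V=\operatorname{Ann}(p)$.

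For $i\ge1$, the module $\operatorname{Tor}_{i+d}(k,k)\cong\operatorname{Tor}_i(V,k)$ has $\operatorname{Tor}_i(k,k)$ as a direct summand. Since $\operatorname{Tor}_1(k,k)\cong\mathfrak n/\mathfrak n^2\ne0$, infinitely many of these modules are nonzero.

**Case 2: $\mathfrak n=\mathfrak n^2$.** Here $B$ is a chain ring. We first show that $B/xB$ maps onto a principal ideal, with kernel annihilated by any prescribed element of $\mathfrak n$.

*Claim. For $x\in B$ and $t\in\mathfrak n$, there is $y\in B$ with $xy=0$ and $t\operatorname{Ann}(y)\subseteq xB$.*

If $x=0$, take $y=1$. If $x\mid t$, take $y=0$. Otherwise $x=tx'\neq0$ for some $x'$. Choose $w\ne0$ with $tw=0$. Since $tx'\ne0$, we have $w\nmid x'$, so $w=x'y$ for some $y$. Then $xy=tw=0$. If $zy=0$, then $z\nmid x'$ because $x'y\ne0$. Hence $z\in x'B$ and $tz\in xB$. This proves the claim.

Suppose that the weak global dimension is finite. Then the following statement holds for large $i$:
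$$\mathfrak n\operatorname{Tor}_i(B/xB,M)=0\quad\text{for all }x\in B\text{ and all }B\text{-modules }M.\tag{$S_i$}$$

We show that $(S_{i+1})$ implies $(S_i)$ for $i\geq1$. Given $x\in B$ and $t\in\mathfrak n$, choose $y$ as in the claim. Multiplication by $y$ gives an exact sequence
$$0\to C\to B/xB\to yB\to0,\qquad tC=0,$$
and hence an exact sequence
$$\operatorname{Tor}_i(C,M)\to\operatorname{Tor}_i(B/xB,M)\to\operatorname{Tor}_i(yB,M)\cong\operatorname{Tor}_{i+1}(B/yB,M).$$
The left term is annihilated by $t$ and the right term by $\mathfrak n$. So $t\mathfrak n$ annihilates the middle term. As $t\in\mathfrak n$ was arbitrary and $\mathfrak n^2=\mathfrak n$, we obtain $(S_i)$.

Thus $(S_1)$ holds. In particular, each $t\in\mathfrak n$ annihilates
$$\operatorname{Tor}_1(B/t^2B,B/t^2B)\cong t^2B/t^4B.$$
So $t^3\in t^4B$, which forces $t^3=0$ because $B$ is local. In a chain ring, a product of three elements is divisible by the cube of one of them. Hence $\mathfrak n=\mathfrak n^3=0$, a contradiction. ∎

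Case 1 is classical; compare [3, 7]. In Case 2, the idea of comparing $B/xB$ with a principal ideal through double annihilators goes back to [7] and [5, §4]. Disregarding modules annihilated by an idempotent ideal is the basic idea of Faltings's almost mathematics [6], although we need no result of that theory.

*Proof of Theorem B.* Suppose that every $R_{\mathfrak m}$ is a domain. By Lemma 1(b), every finitely generated ideal of $R_{\mathfrak m}$ is principal, hence free. So every finitely generated ideal of $R$ is flat, and the weak global dimension is at most $1$.

Otherwise, some $A=R_{\mathfrak m}$ has $Z\ne0$. The ring $A$ embeds in $B=A_Z$, so the maximal ideal $ZB$ is nonzero and consists of zero-divisors. By Lemma 2, either $B$ is a chain ring or $(ZB)^2=0$. By Proposition 3, $B$ has infinite weak global dimension. So does $R$, since localization cannot increase this dimension. ∎

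## 4. The two transfer theorems

An element is *regular* if it is not a zero-divisor, and an ideal is *regular* if it contains a regular element. A ring is *Prüfer* if its finitely generated regular ideals are projective.

**Theorem C** ([1, Theorem 3.14]). *A local ring $R$ is an fqp-ring if and only if it is Prüfer and its total ring of quotients $Q$ is an fqp-ring.*

*Proof.* Let $R$ be an fqp-ring. A finitely generated regular ideal has nonzero square, so it is principal by Lemma 1(b). Its generator is regular, so it is free. Thus $R$ is Prüfer. Every finitely generated ideal of $Q$ has the form $IQ$ with $I$ a finitely generated ideal of $R$. By Lemma 1(a), $I$ is free over $R/\operatorname{Ann}(I)$. So $IQ$ is free over $Q/\operatorname{Ann}(I)Q$, and (F) applies.

Conversely, suppose that $R$ is Prüfer and $Q$ is an fqp-ring. A finitely generated regular ideal of the local ring $R$ is free, hence principal, hence generated by a member of any given generating set. In other words:

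$(*)$ If finitely many elements generate a regular ideal, then one of them is regular and divides the others.

In particular, a sum of two zero-divisors is a zero-divisor. So the zero-divisors form a prime ideal, and $Q$ is local.

Let $a_1,\dots,a_n$ minimally generate an ideal $I$ of $R$. They also generate $IQ$ minimally. Otherwise, clearing denominators would give a relation $\sum t_ia_i=0$ in $R$ with some $t_i$ regular. By $(*)$ we could cancel a regular common factor to make one coefficient equal to $1$, contradicting minimality.

By Lemma 1(a) over $Q$, the coefficients of any relation among the $a_i$ annihilate $IQ$, and hence $I$. So $I$ is free over $R/\operatorname{Ann}(I)$, and (F) applies. ∎

The *trivial extension* $A\ltimes E$ of a ring $A$ by a module $E$ is $A\oplus E$ with multiplication $(a,e)(a',e')=(aa',ae'+a'e)$.

**Theorem D** ([1, Theorem 4.4]). *Let $(A,\mathfrak m)$ be a local ring and $E$ a nonzero $A/\mathfrak m$-vector space. Then $R=A\ltimes E$ is an fqp-ring if and only if $\mathfrak m^2=0$.*

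*Proof.* The ring $R$ is local, with maximal ideal $\mathfrak M=\mathfrak m\oplus E$. If $\mathfrak m^2=0$, then $\mathfrak M^2=0$ and (F) applies.

Conversely, let $R$ be an fqp-ring, and take $0\ne a\in\mathfrak m$ and $0\ne e\in E$. The elements $(a,0)$ and $(0,e)$ generate the ideals $Aa\oplus0$ and $0\oplus Ae$, so they are incomparable. By (1), they have the same annihilator. Since $\mathfrak M$ annihilates $(0,e)$, we get $\mathfrak ma=0$. Hence $\mathfrak m^2=0$. ∎
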